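\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\dens}{\underline{\mathrm{d}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
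\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Density of complementary indices for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Fano type generalized pair with a klt $\Rr$-complement has $n$-complements for a positive proportion of all $n$. The proportion is bounded below in terms of the dimension and the index of the nef part. We also show that bounded complementary indices can be drawn from a given set of integers, in every dimension, if and only if it is a set of Bohr recurrence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$.

Complements go back to Shokurov \cite{Sho92}. On varieties of Fano type, their boundedness was proved by Birkar for hyperstandard coefficients \cite{Bir19}, and was extended to DCC coefficients in \cite{HLS19,Chen23}. Shokurov treated arbitrary coefficients \cite{Sho20}, and Chen, Han, He, and Xie proved the version for generalized pairs \cite{CHHX25}.

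Call a generalized pair (g-pair) $\cX=(X/Z\ni z,B+\bM)$ a \emph{$(d,p)$-pair} if $\dim X=d$, $p\bM$ is b-Cartier, $X$ is of Fano type over $Z$, and $\cX$ has an $\Rr$-complement that is klt over a neighborhood of $z$. Write
$$\Ind(\cX):=\{n\in\Zz_{>0}\mid \cX\text{ has an $n$-complement}\}.$$
In these terms, \cite[Theorem 1.1]{CHHX25} provides a finite set $\cN$ that meets $\Ind(\cX)$ for every $(d,p)$-pair $\cX$. Later papers treat lc $\Rr$-complements under conditions on the coefficients \cite{Chen26}, and complex analytic spaces \cite{Has26}.

These theorems produce one index. They do not say how many indices there are. The evident candidates are the $n$ for which $nB$ is nearly integral, and their proportion can be arbitrarily small. Our main result is that a definite proportion of all integers works nevertheless.

\begin{thm}\label{thm:main}
Let $d$ and $p$ be positive integers. There is a real number $\delta>0$, depending only on $d$ and $p$, with the following properties.
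\begin{enumerate}
\item For every $(d,p)$-pair $\cX$, the set $\Ind(\cX)$ has lower Banach density at least $\delta$.
\item Let $J_1,J_2,\dots$ be any intervals of positive integers with $|J_k|\to\infty$. Then there is $k_0$ such that every $(d,p)$-pair $\cX$ satisfies
$$|\Ind(\cX)\cap J_k|\ge\delta|J_k|\quad\text{for some }k\le k_0.$$
\end{enumerate}
\end{thm}

The number $\delta$ does not depend on the intervals, and $k_0$ does not depend on $\cX$. Taking $\cN=J_1\cup\dots\cup J_{k_0}$ gives \cite[Theorem 1.1]{CHHX25}. The klt hypothesis is needed in (2) by \cite[Example 11]{Sho20}. Density cannot be improved to uniformly bounded gaps, even on $\Pp^1$ (Example \ref{ex}).

Shokurov showed that $\cN$ can be made to satisfy prescribed divisibility and approximation conditions \cite[Theorem 3]{Sho20}. We determine all the restrictions that can be imposed. A set $\cS\subseteq\Zz_{>0}$ is a \emph{set of Bohr recurrence} if, for all $\alpha_1,\dots,\alpha_r\in\Rr$ and $\eta>0$, some $n\in\cS$ has every $n\alpha_j$ within $\eta$ of an integer.

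\begin{thm}\label{thm:bohr}
For a set $\cS\subseteq\Zz_{>0}$, the following are equivalent.
\begin{enumerate}
\item For all $d$ and $p$, there is a finite set $\cN\subseteq\cS$ such that every $(d,p)$-pair has an $n$-complement for some $n\in\cN$.
\item $\cS$ is a set of Bohr recurrence.
\end{enumerate}
In particular, one may require that $n+1$ is prime for all $n\in\cN$, or that all $n\in\cN$ are squares.
\end{thm}

The main new tool is a Helly-type theorem, which allows us to work with boundedly many components of the boundary.

\begin{thm}\label{thm:helly}
Let $d,p$ be positive integers and $\Phi\subseteq[0,1]$ a DCC set. There is an integer $h=h(d,p,\Phi)$ with the following property.

Let $(W,\Delta+\Sigma)$ be a projective log smooth lc pair of dimension at most $d$, with $\Delta\in\Phi$ and $\Sigma$ reduced. Let $M$ be nef with $pM$ Cartier. If $K_W+\Delta+\Sigma+M$ is big, then $K_W+\Delta+\Sigma'+M$ is big for a sum $\Sigma'$ of at most $h$ components of $\Sigma$.
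\end{thm}

Our constants are not explicit. We also do not know whether $|\Ind(\cX)\cap[1,x]|\ge\delta x$ for \emph{every} $x\ge x_0(d,p)$. Theorem \ref{thm:main} gives this for all large $x$ depending on $\cX$, and for one of boundedly many terms of any prescribed sequence $x_k\to\infty$.

\medskip
\noindent\textbf{Sketch of the proof.}
As in \cite{Sho20,CHHX25}, we lift complements from lc centers and from bases of fibrations until we reach exceptional pairs. In those papers, the lifting step makes $n$ divisible by the denominators of many coefficients of $B$, and this destroys any uniform density.

By Theorem \ref{thm:helly}, if $B$ is big, then boundedly many of its components already form a big divisor. Decreasing their coefficients $b$ slightly makes $-(K_X+B+\bM_X)$ big. It changes $\lf(n+1)B\rf$ only when some $(n+1)b$ is an integer. Each step of the induction thus discards only boundedly many arithmetic progressions (Proposition \ref{prop:dichotomy}).

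For exceptional pairs, we need sections of $-n(K_X+\bM_X)-\lf(n+1)B\rf$ for many $n$ (Theorem \ref{thm:nonvan}). We show that, for most $n$, the divisor $\{(n+1)B\}$ dominates a fixed multiple of $\Supp B$ up to linear equivalence. This lets us extend sections from an lc center $V$ that does not depend on $n$ and is log birationally bounded. On $V$, the problem becomes one about lattice points in finitely many polytopes.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec2} fixes notation and records the results that we quote. Theorem \ref{thm:helly} is proved in Section \ref{sec3}. Section \ref{sec4} contains the inductive step, and Section \ref{sec5} the non-vanishing theorem. Exceptional pairs are treated in Section \ref{sec6}. Theorems \ref{thm:main} and \ref{thm:bohr} are proved in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

Our conventions on g-pairs are those of \cite{BZ16,CHHX25}. We use freely that on a variety of Fano type the MMP for any divisor terminates, and that nef divisors are semi-ample. We write $D\preceq D'$ if $D'-D$ is $\Rr$-linearly equivalent to an effective $\Rr$-divisor.

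\subsection{Sets of integers}
The \emph{lower Banach density} of $\cS\subseteq\Zz_{>0}$ is
$$\dens(\cS):=\liminf_{|J|\to\infty}\frac{|\cS\cap J|}{|J|},$$
where $J$ runs over the intervals of positive integers. A \emph{Bohr set} is a set of the form
$$\{n\in\Zz_{>0}\mid\|n\alpha_j\|<\eta\text{ for }1\le j\le r\},$$
where $\|\cdot\|$ is the distance to $\Zz$. The set $q\Zz_{>0}$ is a Bohr set, and a finite intersection of Bohr sets contains a Bohr set. The \emph{denominator} of an irrational number is $\infty$.

The next lemma is in the spirit of Hensley \cite{Hen83}. Its proof is Lawrence's compactness argument \cite{Law91}.

\begin{lem}\label{lem:lattice}
Let $q\in\Zz_{>0}$. Let $\cA\subseteq\Rr^s$ be a rational affine subspace such that $\Pi:=\cA\cap(-\infty,1)^s$ is bounded. Put $\Pi_\epsilon:=\cA\cap(-\infty,1-\epsilon]^s$. Then there is $\epsilon\in(0,1)$ such that, for every $b\in\Pi$,
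$$\dens\{n\in q\Zz_{>0}\mid(n+1)b\in\Zz^s+\Pi_\epsilon\}\ge\epsilon.$$
\end{lem}

\begin{proof}
Suppose that $b_j\in\Pi$ violates the assertion for $\epsilon=1/j$. Let $G_j\subseteq\Rr^s/\Zz^s$ be the closure of $\Zz qb_j$. After passing to a subsequence, $b_j\to b_\infty$, and $G_j$ converges in the Hausdorff metric to a closed subgroup $G$. Since $(\Rr^s/\Zz^s)/G$ has no small subgroups, we may assume that $G_j\subseteq G$.

As $\cA$ is rational, the Lie algebra $\mathfrak g$ of $G$ is parallel to $\cA$. The small element $q(b_j-b_\infty)$ lies in $G$, so we may assume that $b_j-b_\infty\in\mathfrak g$ for all $j$. Let $U\subseteq G$ be the image of a small open ball in $\mathfrak g$ around $b_1-b_\infty$. There is $\epsilon>0$ such that, for $j\gg0$, the condition $nb_j\in U$ implies $(n+1)b_j\in\Zz^s+\Pi_\epsilon$.

Cover $G$ by $\ell$ translates of $U$. They still cover $G$ after a small perturbation. So, for $j\gg0$, we may take them to be translates by elements of $\Zz qb_j$. Then $\ell$ translates of $\{n\in q\Zz\mid nb_j\in U\}$ cover $q\Zz$. This set therefore has lower Banach density at least $1/(q\ell)$, which is a contradiction for large $j$.
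\end{proof}

\subsection{Complements}
Recall that $(X/Z\ni z,B^++\bM)$ is an \emph{$n$-complement} of $(X/Z\ni z,B+\bM)$ if, over a neighborhood of $z$, it is lc, $n\bM$ is b-Cartier, $n(K_X+B^++\bM_X)\sim0$, and $nB^+\ge n\lf B\rf+\lf(n+1)\{B\}\rf$. Write $a$ and $a^+$ for the log discrepancies of the two g-pairs. Given the other conditions, the last one says that every prime divisor $P$ on $X$ satisfies
\begin{equation}\label{eq:round}
na^+(P)<(n+1)a(P)\quad\text{or}\quad a^+(P)=0.
\end{equation}
The set $\Ind$ can only grow when we decrease $B$ or push forward by a birational contraction. For a point, $\Ind=\Zz_{>0}$.

A $(d,p)$-pair is \emph{Calabi--Yau} if $X$ is $\Qq$-factorial, $z$ is closed, the g-pair is klt, and $K_X+B+\bM_X\sim_{\Rr,Z}0$. To bound $\Ind$ from below, we may always assume this. Indeed, we can pass to a klt $\Rr$-complement, shrink $Z$, specialize $z$, and take a small $\Qq$-factorialization.

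For $N\in\Zz_{>0}$, let $B^{(N)}$ be obtained from $B$ by replacing each coefficient $b$ with $\max_{m\le N}\lf mb\rf/m$. Then $\lf mB^{(N)}\rf=\lf mB\rf$ for all $m\le N$.

A projective $\Rr$-complementary g-pair $(X,B+\bM)$ is \emph{exceptional} if $(X,B'+\bM)$ is klt whenever $B'\ge B$ and $K_X+B'+\bM_X\sim_\Rr0$. If it is not exceptional, then by convexity it has an $\Rr$-complement that is not klt.

\subsection{Quoted results}

\begin{thm}[{\cite[Theorem 1.3]{BZ16}}]\label{thm:BZ}
Fix $d$, $p$, and a DCC set $\Phi$. There is a multiple $c\ge2$ of $p$ such that $|\lf c(K_W+\Delta+M)\rf|$ is birational whenever $(W,\Delta)$ is projective lc of dimension $d$, $\Delta\in\Phi$, $pM$ is nef and Cartier, and $K_W+\Delta+M$ is big.
\end{thm}

\begin{thm}[{\cite[Variant 1.6]{PS14}}]\label{thm:PS}
Let $g\colon W\to Y$ be a morphism of projective varieties, $(W,\Delta)$ an lc pair, and $L$ an ample globally generated line bundle on $Y$. Let $D\sim_\Qq c(K_W+\Delta)$ be Cartier, where $c\in\Zz_{>0}$. Then $g_*\Oo_W(D)\otimes L^{c(\dim Y+1)}$ is globally generated.
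\end{thm}

\begin{thm}[Descent of nef divisors, {\cite{Bir21}}]\label{thm:descent}
Fix $k,p,v$. Let $(V,\Sigma)$ be projective and log smooth of dimension $k$, with $\Sigma$ reduced. Let $pM$ and $G$ be nef Cartier divisors such that $0<\vol(K_V+\Sigma+M+G)<v$. Then there are a log smooth couple $(\bar V,\bar D)$, in a bounded family depending only on $k,p,v$, and a birational map $\bar V\dashrightarrow V$ such that
\begin{enumerate}
\item $\bar D$ contains the exceptional divisors of this map and the transform of $\Sigma$,
\item $M$ and $G$ descend to $\bar V$, say as $\bar M$ and $\bar G$, and
\item $\bar H-\bar M-\bar G$ is pseudo-effective for a very ample divisor $\bar H\le\bar D$.
\end{enumerate}
\end{thm}

\section{A Helly-type theorem for boundary components}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm:helly}]
We may assume that $\dim W=d$, and that deleting any component of $\Sigma$ destroys bigness. We must then bound the number of components of $\Sigma$.

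\medskip\noindent\textbf{Step 1.} We pass to a klt boundary with bounded denominators.

Take $c$ from Theorem \ref{thm:BZ} for the set $\Phi\cup\{1-1/k\mid k\ge1\}$. In $\Delta+\Sigma$, replace each coefficient $1$ by $1-1/k$ with $k\gg0$, and then round down to $\frac1c\Zz$. Call the result $\Theta$, and put $P:=K_W+\Theta+M$. Then $|cP|$ is birational.

Each component $H$ of $\Sigma$ has coefficient $1-1/c$ in $\Theta$, and $P-(1-1/c)H$ is not big. Hence
\begin{equation}\label{eq:essential}
P-tH\text{ is not pseudo-effective for }t\ge1.
\end{equation}
Moreover, a general section $s_0\in H^0(cP)$ has $\phi_H:=\ord_Hs_0\le c-2$.

When we blow up $W$, we replace $\Sigma$ by its strict transform, and we give the exceptional divisors the coefficient $1-1/c$ in $\Theta$. This adds an effective exceptional divisor to the pullback of $P$, so it preserves the properties above.

\medskip\noindent\textbf{Step 2.} We introduce some globally generated sheaves.

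A \emph{model of level $a$} consists of a birational morphism $g\colon W\to Y$ onto a normal projective variety and an ample globally generated line bundle $L$ on $Y$, such that $aP-G$ is pseudo-effective for $G:=g^*L$. We allow blow-ups of $W$. The system $|cP|$ gives a model of level $c$.

Put $e:=c(d+2)$. For a set $J$ of components of $\Sigma$, let
$$\cF_J:=g_*\Oo_W\Big(cP+eG-\sum_{H\in J}(\phi_H+1)H\Big).$$
The divisor $\Theta-\frac1c\sum_{H\in J}(\phi_H+1)H$ is a klt boundary, and $M+G$ is nef and big. Their sum is therefore $\Qq$-linearly equivalent to a klt boundary. By Theorem \ref{thm:PS}, the sheaf $\cF_J$ is globally generated.

\medskip\noindent\textbf{Step 3.} We find a model of bounded level that contracts no component of $\Sigma$. This is an effective form of Zariski's procedure of blowing up the center of a valuation.

For a component $H$, let $\xi$ be the generic point of $g(H)$. Consider the Mather discrepancy
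$$\hat k_Y(H):=\min\{\ord_H(df_1\wedge\dots\wedge df_d)\mid f_i\in\Oo_{Y,\xi}\}\in\Zz_{\ge0}.$$
On the model of level $c$, take a general projection to $\Pp^d$. Its ramification divisor $R\sim K_W+(d+1)G$ satisfies $R\ge\hat k_Y(H)H$, and $(1+c(d+1))P-R$ is pseudo-effective. So $\hat k_Y(H)\le c(d+1)$ by \eqref{eq:essential}.

It is now enough to construct, from a model $Y$ of level $a$, a model $Y'\to Y$ of level $a+2d(c+ea)$ such that $\hat k_{Y'}(H)<\hat k_Y(H)$ for every $H$ contracted by $g$.

For $k\le d-2$, let $J_k$ be the set of components with $\dim g(H)=k$, and put
$$V_k:=H^0(\cF_{J_k}),\qquad V_k^+:=V_k+s_0H^0(L^e).$$
These are subspaces of $H^0(cP+eG)$. Let $Y'$ be the normal variety defined by the sum of $G$ and the mobile parts of all $V_k$ and $V_k^+$. It is a model of the stated level, and each of these linear systems defines a morphism on $Y'$.

Fix $H\in J_k$, and let $\xi'$ be the generic point of its center on $Y'$. Pick $\ell\in H^0(L)$ not vanishing at $\xi$. Divide by $s_0\ell^e$ to view sections of $cP+eG$ as rational functions. The elements of $V_k^+$ have non-negative order along $H$, and $1\in V_k^+$. Hence $V_k^+\subseteq\Oo_{Y',\xi'}$. If $u\in V_k$ has the least order along $H$, then $\ord_Hu\ge1$ and $V_k\subseteq u\Oo_{Y',\xi'}$.

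Any member of $J_k$ whose image contains $\xi$ has center exactly $\overline{\{\xi\}}$. Hence the stalk of $\cF_{J_k}$ at $\xi$ contains $\mathfrak m_\xi$. Global generation gives
$$\mathfrak m_\xi\subseteq V_k\cdot\Oo_{Y,\xi}\subseteq u\Oo_{Y',\xi'}.$$
The module $\Omega^1_{Y,\xi}$ is generated by $d\mathfrak m_\xi$ and $k\le d-2$ further elements. So $\Omega^d_{Y,\xi}$ is generated by forms with a factor $d(uw)\wedge d(uw')$, where $w,w'\in\Oo_{Y',\xi'}$. This factor lies in $u\,\Omega^2_{Y',\xi'}$. Thus $\hat k_Y(H)\ge\hat k_{Y'}(H)+1$.

\medskip\noindent\textbf{Step 4.} We count the components $H_1,\dots,H_r$ of $\Sigma$.

Work on the model from Step 3, of bounded level $a$. For $J=\{H_i\mid i\ne j\}$, global generation at the generic point of $g(H_j)$ gives $s_j\in H^0(cP+eG)$ with
$$\ord_{H_j}s_j\le\phi_{H_j},\qquad\ord_{H_i}s_j\ge\phi_{H_i}+1\quad\text{for }i\ne j.$$
Let $m$ be a multiple of $c$. By \eqref{eq:essential}, a nonzero section of $mP$ has order less than $m$ along each $H_j$. Comparing orders along $H_j$ shows that the map
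$$H^0(mP)^{\oplus r}\to H^0\big(m(P+cP+eG)\big),\qquad(t_j)\mapsto\sum_jt_js_j^m$$
is injective. Letting $m\to\infty$, we get $r\le(1+c+ea)^d$.
\end{proof}

\begin{cor}\label{cor:helly}
There are $h$ and $c$, depending only on $d$ and $p$, with the following property. Let $(X/Z\ni z,B+\bM)$ be a Calabi--Yau $(d,p)$-pair with $B$ big over $Z$. Then some sum $\Gamma$ of at most $h$ components of $B$ is big over $Z$.

If $Z$ is a point, we can also arrange that $\pi_*G\preceq c\Gamma$ for a free divisor $G$, with $|G|$ birational, on a resolution $\pi\colon W\to X$.
\end{cor}

\begin{proof}
Let $\pi\colon W\to X$ be a log resolution to which $\bM$ descends, and let $B_W$ be the crepant pullback of $B$. Let $\Sigma$ be the reduced sum of the exceptional divisors and the strict transform of $B$. Then $K_W+\Sigma+\bM_W\sim_{\Rr,Z}\Sigma-B_W$. The last divisor is effective with support $\Sigma\supseteq\Supp\pi^*B$, so it is big over $Z$.

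Theorem \ref{thm:helly}, applied on a very general fiber, gives $\Sigma'\le\Sigma$ with at most $h$ components such that $K_W+\Sigma'+\bM_W$ is big over $Z$. The pushforward of this divisor is $\sim_{\Rr,Z}\Gamma-B$, where $\Gamma:=\pi_*\Sigma'$. So $\Gamma$ is big over $Z$. The last assertion follows from Theorem \ref{thm:BZ}.
\end{proof}

\section{Adjunction}\label{sec4}

Lemma \ref{lem:plt} and Lemma \ref{lem:cbf}(1) are the two lifting constructions of \cite{Sho20,CHHX25}. We need them for all indices at once.

\subsection{Lifting from a divisor}

\begin{lem}\label{lem:plt}
Let $(X/Z\ni z,B+\bM)$ be a Calabi--Yau $(d,p)$-pair. Let $0\le\Theta\le B$ with $B-\Theta$ big over $Z$. Assume that $\dim Z>0$, or that $(X,\Theta'+\bM)$ is not lc for some $\Theta'\ge\Theta$ with $K_X+\Theta'+\bM_X\sim_\Rr0$. Then there is a $(d-1,p)$-pair $\cY$ such that
$$\Ind(\cY)\cap p\Zz\subseteq\Ind(X/Z\ni z,\Theta+\bM).$$
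\end{lem}

\begin{proof}
By \cite[Lemmas 7.4 and 7.5]{CHHX25}, there are a birational morphism $f\colon Y\to X$ and a $\Qq$-factorial plt g-pair $(Y,\Theta_Y+\bM)$ with the following properties:
\begin{itemize}
\item $f_*\Theta_Y\ge\Theta$,
\item $-(K_Y+\Theta_Y+\bM_Y)$ is ample over $Z$, and
\item $S:=\lf\Theta_Y\rf$ is a prime divisor whose image $Z_S\subseteq Z$ contains $z$.
\end{itemize}
By \cite[Lemma 2.11]{CHHX25}, $S\to Z_S$ is a contraction of Fano type. Add a general ample $\Rr$-divisor to $\Theta_Y$ to get a plt boundary $C$ with $K_Y+C+\bM_Y\sim_{\Rr,Z}0$. Adjunction gives a klt g-pair on $S$. Let $\cY$ be its crepant model that extracts all exceptional divisors of log discrepancy at most $1$. This is a $(d-1,p)$-pair over $Z_S\ni z$.

Let $n\in\Ind(\cY)\cap p\Zz$, and put $m:=n+1$ and $C_n:=\lf mC\rf/m$. Run a $-(K_Y+C_n+\bM_Y)$-MMP $Y\dashrightarrow Y'$ over $Z$. It is a $(C-C_n)$-MMP, so it does not contract $S$. The g-pair $(Y',C_n'+\bM)$ is plt, and $-(K_{Y'}+C_n'+\bM_{Y'})$ is nef and big over $Z$.

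The g-pair induced on $S'$ by $C'$ is crepant birational to $\cY$, and every prime divisor of $S'$ appears on $\cY$. So this g-pair has an $n$-complement. Hence so does the g-pair induced on $S'$ by $C_n'\le C'$.

For the latter g-pair, the log discrepancy of a prime divisor on $S'$ has the form
$$a=\frac1l\Big(1-\frac km-\frac{k'}p\Big),\qquad l\in\Zz_{>0},\quad k,k'\in\Zz_{\ge0};$$
see \cite[Lemma 3.3]{Bir19}. If an integer $u$ satisfies $u<ma$, then $lu\le n-k-nk'/p$, so $u\le na$. By \eqref{eq:round}, the $n$-complement on $S'$ is monotonic.

Under these conditions, \cite[Proposition 3.5]{CHHX25} extends it to an $n$-complement of $(Y',C_n'+\bM)$. The extension is monotonic by the same computation. Its crepant transform on $Y$ is at least $C_n$ by the negativity lemma. It is therefore an $n$-complement of $(Y,C+\bM)$, and we push it down to $X$.
\end{proof}

\subsection{Lifting from the base of a fibration}

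\begin{lem}\label{lem:cbf}
There are a multiple $p'$ of $p$ and an integer $h'$, depending only on $d$ and $p$, with the following property.

Let $(Y/Z\ni z,B+\bM)$ be a $\Qq$-factorial dlt g-pair of dimension $d$. Assume that $Y$ is of Fano type over $Z$, $p\bM$ is b-Cartier, and $K_Y+B+\bM_Y\sim_{\Rr,Z}0$. Let $Y\dashrightarrow Y'$ be a $\{B\}$-MMP over $Z$, and let $\phi\colon Y'\to T$ be the contraction defined by $\{B'\}$. Say that a divisor $P$ over $Y$ \emph{lies over} a divisor $Q$ over $T$ if $\ord_P|_{\Cc(T)}=e_P\ord_Q$ with $e_P>0$.
\begin{enumerate}
\item If every lc place dominates $T$, then there is a $(\dim T,p')$-pair $\cY$ such that
$$\Ind(\cY)\cap p'\Zz\subseteq\Ind(Y/Z\ni z,B+\bM).$$
\item Suppose that $Z$ is a point and that some lc place does not dominate $T$. Then there are at most $h'$ divisors $Q_j$ over $T$ with the following property. Let $\Gamma':=\sum e_PP$, summed over the prime divisors $P$ on $Y$ that lie over some $Q_j$. Then $\Supp\Gamma'\subseteq\Supp\{B\}$. Moreover, there is $0\le E\sim_\Qq\Gamma'$ such that $(Y,B+\epsilon(E-\Gamma')+\bM)$ is not lc for any $\epsilon>0$.
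\end{enumerate}
\end{lem}

\begin{proof}
We have $K_{Y'}+\lf B'\rf+\bM_{Y'}\sim_{\Qq,T}0$ and $\{B'\}=\phi^*G_T$, where $G_T\ge0$ is ample over $Z$. If $T$ is a point, then a bounded multiple of $K_Y+B+\bM_Y$ is linearly trivial by \cite[Theorem 1.10]{Bir19}, and we are done.

Otherwise, apply the effective canonical bundle formula \cite[Proposition 3.4]{CHHX25} to $(Y',\lf B'\rf+\bM)$, and add $G_T$ to the discriminant. We obtain a bounded multiple $p'$ of $p$ and an lc g-pair $(T,B_T+\bN)$, with $p'\bN$ b-Cartier, such that
$$p'(K_{Y'}+B'+\bM_{Y'})\sim p'\phi^*(K_T+B_T+\bN_T).$$
Let $a$ denote log discrepancies on both sides. If $P$ lies over $Q$, then
\begin{equation}\label{eq:cbf}
a(P)=r_P+e_Pa(Q)\quad\text{with }r_P\in\tfrac1{p'}\Zz_{\ge0}.
\end{equation}
For each $Q$, some divisor $P$ over $Y$ that lies over $Q$ has $r_P=0$.

Let $T'\to T$ be a $\Qq$-factorial model that extracts exactly the exceptional divisors over which some prime divisor of $Y$ lies, together with one lc place $S_T$ in case (2). It exists and is of Fano type over $Z$. To see this, take a klt Calabi--Yau boundary on $Y$ that contains a small general ample $\Qq$-divisor pulled back from $T$. It induces a klt Calabi--Yau boundary $C_T$ on $T$ with a general ample summand \cite{Amb05}. For $0<t\ll1$, the g-pair $(T,(1-t)B_T+tC_T+(1-t)\bN)$ is klt, and all the chosen divisors have log discrepancy at most $1$ for it. We extract them by \cite[\S4]{BZ16}.

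Let $\cY=(T'/Z\ni z,B_{T'}+\bN)$ be the crepant model. Its boundary is effective by \eqref{eq:cbf}.

(1) Here $\cY$ is klt. Let $p'\mid n$, and take an $n$-complement of $\cY$, with log discrepancies $a^+$. Pulling it back gives a divisor $B^+$ on $Y$ with $n(K_Y+B^++\bM_Y)\sim0$. We have $a^+(P)=a(P)$ if $P$ dominates $T$, and $a^+(P)=r_P+e_Pa^+(Q)$ if $P$ lies over $Q$. In particular $a^+\ge0$. If $P$ is on $Y$, then $Q$ is on $T'$, and \eqref{eq:round} for $Q$ implies \eqref{eq:round} for $P$. So $B^+$ is an $n$-complement.

(2) Call a prime divisor $Q$ on $T'$ \emph{free} if $a(Q)>0$ and every prime divisor of $Y$ lying over $Q$ is a component of $B$. There are finitely many free divisors. By \eqref{eq:cbf}, the divisors of $Y$ over them are components of $\{B\}$.

If $Q$ is not free, then $a(Q)=0$ or $a(Q)=(1-r_P)/e_P$ for some $P$. So its coefficient in $B_{T'}$ belongs to a DCC set depending only on $p'$.

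Since $(Y,B+\bM)$ is dlt, $(Y,B+\epsilon\{B\}+\bM)$ is lc for small $\epsilon>0$. This persists on $Y'$. Hence $\ord_QG_T>0$ implies $a(Q)>0$ for every $Q$ over $T$. Also, $\mult_P\{B\}\ge e_P\ord_QG_T$ for $P$ on $Y$ lying over $Q$. So every $Q$ on $T'$ with $\ord_QG_T>0$ is free.

Take a log resolution $\tilde T\to T'$ to which $\bN$ descends. Let $\Sigma$ be the sum of the free divisors. Let $\Delta$ be the non-free part of $B_{T'}$ plus the reduced exceptional divisor. Then
$$K_{\tilde T}+\Delta+\Sigma+\bN_{\tilde T}\sim_\Rr\sum_{Q\text{ free or exceptional}}a(Q)Q.$$
The support of the right side contains the pullback of $G_T$, so this divisor is big. Apply Theorem \ref{thm:helly} and push down to $T'$. We get at most $h'$ free divisors $Q_j$ such that $\sum Q_j$ is big.

Choose $\varphi\in\Cc(T)^*\otimes\Qq$ such that $\sum Q_j+\operatorname{div}\varphi$ is effective and contains $S_T$. Then $E:=\Gamma'+\operatorname{div}_Y\varphi$ is effective. The function $\varphi$ has positive order along an lc place lying over $S_T$, which proves the last assertion.
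\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:dichotomy}
Let $\cX=(X/Z\ni z,B+\bM)$ be a Calabi--Yau $(d,p)$-pair, and let $N\in\Zz_{>0}$. Take $h,h',p'$ from Corollary \ref{cor:helly} and Lemma \ref{lem:cbf}. Then one of the following holds.
\begin{enumerate}
\item $Z$ is a point and $(X,B^{(N)}+\bM)$ is exceptional.
\item There are a $(d',p')$-pair $\cY$ with $d'<d$, and at most $h+h'$ integers $r_j\ge2$, such that
$$\{n\in\Ind(\cY)\cap p'\Zz\mid n<N,\ r_j\nmid n+1\text{ for all }j\}\subseteq\Ind(\cX).$$
\end{enumerate}
\end{prop}

\begin{proof}
If $B$ is not big over $Z$, then Lemma \ref{lem:cbf}(1) gives (2). Otherwise, take $\Gamma$ from Corollary \ref{cor:helly}, and put $\Theta:=(B-\epsilon\Gamma)^{(N)}$ with $0<\epsilon\ll1$. Then $B-\Theta$ is big over $Z$.

Include among the $r_j$ the finite denominators of the coefficients of $B$ along $\Gamma$. If $n<N$ and no $r_j$ divides $n+1$, then $\lf(n+1)\Theta\rf=\lf(n+1)B\rf$. So it suffices to find complements of $(X,\Theta+\bM)$.

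If $\dim Z>0$, we apply Lemma \ref{lem:plt}. If $Z$ is a point and $(X,\Theta+\bM)$ is exceptional, then (1) holds. In the remaining case, $(X,\Theta+\bM)$ has an $\Rr$-complement that is not klt. Let $f\colon(Y,C+\bM)\to X$ be a dlt modification of that complement. The variety $Y$ is of Fano type, and we apply Lemma \ref{lem:cbf} to $(Y,C+\bM)$. In its case (1) we have $\dim T<d$, and we are done.

In its case (2), let $\Theta^*$ and $B^*$ be the crepant pullbacks of $\Theta$ and $B$. For $0<t\ll1$, put
$$\Theta_Y:=(1-t)C+t\Theta^*-t\Gamma',\qquad B_Y:=(1-t)C+tB^*.$$
Both are effective, and $(Y,B_Y+\bM)$ is a Calabi--Yau $(d,p)$-pair. The divisor $B_Y-\Theta_Y\ge tf^*(B-\Theta)$ is big. The divisor $C+t(E-\Gamma')\ge\Theta_Y$ defines a g-pair that is not lc. So Lemma \ref{lem:plt} applies to $\Theta_Y$ and gives $\cY$.

It remains to compare complements of $\Theta_Y$ and of $\Theta$. Let $a$ denote the log discrepancies of $(Y,C+\bM)$. For each $j$, choose a prime divisor $P_j$ on $Y$ that lies over $Q_j$ and minimizes $a(P)/e_P$. Add the finite denominators of the numbers $a(P_j)$ to the list of the $r_j$.

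Let $n$ be as in (2), and let $C^+$ be an $n$-complement of $(Y,\Theta_Y+\bM)$. Since $t$ is small and $n<N$, we have $C^+\ge\lf C\rf$, and \eqref{eq:round} holds for $C$ at each $P_j$. On $Y'$, the divisor $C^+-\lf C\rf$ is effective and $\sim_{\Qq,T}0$, so it is a pullback from $T$. The same is true of $\{C\}$. Hence there are real numbers $\lambda_j$ such that
$$a^+(P)=a(P)+e_P\lambda_j\quad\text{for all $P$ lying over }Q_j.$$
For such $P$ on $Y$, condition \eqref{eq:round} for $C$ reads $n\lambda_j<a(P)/e_P$. By the choice of $P_j$, it holds at every component of $\Gamma'$.

Now $f_*C\ge\Theta$, and $f_*\Theta_Y\ge\Theta$ away from $f_*\Gamma'$. Therefore $f_*C^+$ is an $n$-complement of $(X,\Theta+\bM)$.
\end{proof}

\section{Non-vanishing with positive density}\label{sec5}

The aim of this section is the following statement.

\begin{thm}\label{thm:nonvan}
There is $\delta_0>0$, depending only on $d$ and $p$, with the following property. If $(X,B+\bM)$ is a projective Calabi--Yau $(d,p)$-pair with $B$ big, then
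$$\dens\big\{n\in p\Zz_{>0}\ \big|\ H^0\big(X,-n(K_X+\bM_X)-\lf(n+1)B\rf\big)\ne0\big\}\ge\delta_0.$$
\end{thm}

\subsection{Extension from lc centers}
The next lemma compares subadjunction with a covering family, as is done in \cite{HM06,Tak06} and \cite[Theorem 4.2]{HMX14}.

\begin{lem}\label{lem:ext}
Let $W$ be smooth and projective, let $(W,B_W)$ be sub-klt, and let $V$ be a subvariety through a very general point. Let $D\ge0$ be a $\Qq$-divisor. Assume that $V=W$ and $D=0$, or that near the generic point of $V$ the pair $(W,D)$ is lc with a unique lc place, whose center is $V$.

Then every sufficiently high resolution $\nu\colon\tilde V\to V$ carries an effective divisor $R_V\sim K_{\tilde V}-\nu^*K_W$ and an effective $\Qq$-divisor $E$ with the following properties.
\begin{enumerate}
\item $(\tilde V,\nu^*B_W-R_V)$ is sub-klt, and $\nu^*D-E$ is nef.
\item Let $L$ be a Cartier divisor and $\Delta$ an $\Rr$-divisor with $V\not\subseteq\Supp\Delta$. Assume that $L-\Delta-D$ is nef and big, and that $\nu^*\Delta+E$ has snc support. If $|K_{\tilde V}+\nu^*L-\lf\nu^*\Delta+E\rf|\ne\emptyset$, then $|K_W+L-\lf\Delta\rf|\ne\emptyset$.
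\end{enumerate}
On higher resolutions, $E$ and $K_{\tilde V}-R_V$ are obtained by pullback.
\end{lem}

\begin{proof}
If $V=W$, take $E=0$ and $R_V=K_{\tilde V/W}$. Assume that $V\ne W$. Let $\mu\colon U\to W$ be a log resolution and $S$ the lc place. Write $\mu^*(K_W+D)=K_U+S+D_U$ and $D_S:=D_U|_S$.

We use Kawamata's subadjunction (\cite{Kaw98}, \cite[\S8.6]{Kol07}). For $\tilde V$ high enough, the discriminant $\Theta$ of $(S,D_S)\dashrightarrow\tilde V$ is compatible with crepant pullback, and $\nu^*(K_W+D)-K_{\tilde V}-\Theta$ is nef. Moreover, the discriminant on the normalization of such an lc center is always effective.

Let $W$ and $\Supp B_W$ be defined over a countable algebraically closed field $k_0$. Spread out $\nu$ over $k_0$ to a smooth projective family $\mathcal V\to T$ with a morphism $\mathcal V\to W$, so that $\tilde V$ is the fiber over a $k_0$-generic point. The morphism is dominant, because $V$ contains a very general point. Adjoining suitable functions on $T$, we get a dominant generically finite morphism $\mathcal V\to W\times\mathbb A^s$ over $k_0$.

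Let $W'$ be the component of the fiber of $\mathcal V\to\mathbb A^s$ that contains $\tilde V$. After shrinking $T$, it is smooth, and $\psi\colon W'\to W$ is \'etale at the generic point of $\tilde V$. Let $R_\psi$ be its ramification divisor, and put $R_V:=R_\psi|_{\tilde V}$. The normal bundle of $\tilde V$ is trivial, so $R_V\sim K_{\tilde V}-\nu^*K_W$. The sub-klt property is preserved by generically finite crepant pullback and by restriction to a very general fiber. Hence $(\tilde V,\nu^*B_W-R_V)$ is sub-klt.

The crepant pullback $(W',\psi^*D-R_\psi)$ has discriminant $\Theta$ on its lc center $\tilde V$. So $E:=\Theta+R_V$ is the discriminant of $(W',\psi^*D)$, and is effective. The divisor $\nu^*D-E\sim_\Qq\nu^*(K_W+D)-K_{\tilde V}-\Theta$ is nef. This proves (1).

For (2), we may assume that $\mu$ also resolves $\Delta$. By hypothesis, $\nu^*(K_W+L)$ has a rational section $\sigma$ with $\operatorname{div}\sigma\ge\lf\nu^*\Delta+\Theta\rf$. Then $(\tilde V,\Theta+\nu^*\Delta-\operatorname{div}\sigma)$ is sub-klt. By the definition of the discriminant, all coefficients of $D_S+\Delta|_S-\operatorname{div}(\sigma|_S)$ are less than $1$. So $\sigma$ gives a nonzero section of $F|_S$, where
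$$F:=\mu^*(K_W+L)-\lf D_U+\mu^*\Delta\rf.$$
We have $F-S\equiv K_U+\{D_U+\mu^*\Delta\}+\mu^*(L-\Delta-D)$, so the section lifts to $U$ by Kawamata--Viehweg vanishing. Finally, $\mu_*F\le K_W+L-\lf\Delta\rf$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonvan}}

\begin{proof}
\textbf{Step 1.} We construct a polarization comparable with $\Supp B$.

Use the notation $\pi\colon W\to X$, $B_W$, $\Sigma$, $\Gamma$, $G$, $h$, $c$ of Corollary \ref{cor:helly}. When we blow up $W$, we add the new exceptional divisors to $\Sigma$. A subscript $X$ denotes pushforward to $X$.

Let $R\sim K_W+(d+1)G$ be the ramification divisor of the morphism $W\to\Pp^d$ given by $d+1$ general sections of $G$. Since $-K_X\sim_\Rr B+\bM_X$ is big,
$$R_X\preceq(d+1)G_X,\qquad\bM_X\preceq-K_X\preceq(d+1)G_X.$$

Let $\Sigma_1$ be the sum of the components of $\Sigma$ that are not contained in $R$. For such a component $H$, the divisor $G|_H$ is free and big, so $K_H+(d+1)G|_H$ has a nonzero section. This section lifts to $K_W+H+(d+1)G$ by Kawamata--Viehweg vanishing. Hence no component of $\Sigma_1$ is fixed in $|R+\Sigma_1|$. After a blow-up, the mobile part $A_0$ of this system is free, and $\Sigma_1\preceq A_0$.

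Let $Q$ be the pushforward of a general member of $|A_0+G|$. It is movable. The theorem is unaffected by small modifications, so we may assume that $Q$ is nef. Put $A:=\pi^*Q$. By the negativity lemma,
\begin{equation}\label{eq:A}
\Sigma_1+G\preceq A,\qquad\bM_W\preceq(d+1)A.
\end{equation}
On $X$ we have
\begin{equation}\label{eq:Q}
Q\preceq\Sigma_{1,X}+(d+2)c\Gamma,\qquad\Gamma\le\Sigma_{1,X}+R_X\preceq(d+1)Q.
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that deleting a small share of the components costs little.

Put $Q':=3Q+4R_X\preceq(4d+7)Q$, and let $X'$ be a minimal model of $Q'$. A component $H$ of $\Sigma_{1,X}$ is not contained in $Q'$, so it survives on $X'$. Define its \emph{weight} by
$$\omega(H):=\frac{(Q'^{\,d-1}\cdot H)_{X'}}{\vol(Q')}.$$
The weights add up to at most $1$, because $\Sigma_{1,X}\preceq Q'$.

A general vector field on $\Pp^d$ lifts to a derivation $\partial$ of $\Cc(X)$. Its poles are bounded by $R_X$, and it is transversal to $H$ at the generic point. For $0\le i<2j$, the operator $\partial^i$ maps $H^0(jQ)$ into $H^0(jQ')$. If $\ord_Hf\ge i$, then $(\partial^if)|_H=0$ exactly when $\ord_Hf>i$. For divisible $j$, the image of $H^0(jQ')$ in $\Cc(H)$ has dimension at most
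$$\omega(H)\vol(Q')\frac{j^{d-1}}{(d-1)!}+o(j^{d-1}).$$
Therefore every reduced divisor $\Lambda\le\Sigma_{1,X}$ satisfies
$$\vol(Q-2\Lambda)\ge\vol(Q)-2d\,\omega(\Lambda)\vol(Q').$$

Put $\theta:=1/(4d(4d+7)^d)$ and $C_1:=1+(d+1)(d+2)c$. If $\omega(\Lambda)\le\theta$, then $Q-2\Lambda$ is big. By \eqref{eq:Q}, we can then write
\begin{equation}\label{eq:Xi}
\Xi_\Lambda:=\Sigma_{1,X}-\Lambda+(d+2)c\Gamma\sim_\Rr\tfrac12Q+E_\Lambda,\qquad0\le E_\Lambda\preceq C_1Q.
\end{equation}
The coefficients of $\Xi_\Lambda$ lie in $[0,C_1]$.

Fix a very general point $x\in W$. In particular, it avoids the finitely many effective divisors that occur in, or witness, the relations above.

\medskip\noindent\textbf{Step 3.} We show that a center of bounded degree has a bounded model.

Let $V\ni x$ be as in Lemma \ref{lem:ext}, with $k:=\dim V\ge1$ and $A^k\cdot V\le v$. In this step, bounds depend only on $d,p,v$. We omit $\nu^*$ in front of $A$ and $G$, and we put
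$$M:=\nu^*\bM_W,\qquad B_V:=\nu^*B_W-R_V.$$
Then $(\tilde V,B_V)$ is sub-klt and $K_{\tilde V}+B_V+M\equiv0$. The divisor $B_V$ is supported on
$$\Sigma_V:=(\nu^*\Sigma_1+\nu^*R+R_V)_{\rm red},$$
which we may assume to be snc.

By \eqref{eq:A}, the divisors $G$, $A$, $\nu^*\Sigma_1$, and $M$ have degree at most $(d+1)v$ with respect to $G^{k-1}$. A general complete intersection curve of $|G|$ on $\tilde V$ is birational to a projective curve of degree at most $v$, so $G^{k-1}\cdot K_{\tilde V}\le v^2$. Since $\nu^*R+R_V\sim K_{\tilde V}+(d+1)G$, the big divisor
$$P:=K_{\tilde V}+\Sigma_V+M+G\equiv\Sigma_V-B_V+G$$
has bounded degree. By the Hodge index inequality, $\vol(P)\le(G^{k-1}\cdot P)^k$ is bounded.

Take $(\bar V,\bar D=\sum_{i=1}^s\bar D_i)$ and $\bar H$ from Theorem \ref{thm:descent}. We may assume that $\rho\colon\tilde V\to\bar V$ is a morphism. Then $B_V$ is the crepant pullback of $\rho_*B_V=\sum b_i\bar D_i$. All $b_i$ are less than $1$, and $b=(b_i)$ belongs to the rational affine space
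$$\cA:=\Big\{b'\in\Rr^s\ \Big|\ K_{\bar V}+\sum b_i'\bar D_i+\bar M\equiv0\Big\}.$$
Intersecting with $\bar H^{k-1}$ shows that $\cA\cap(-\infty,1)^s$ is bounded.

A class $\alpha$ is numerically trivial if and only if $\alpha\cdot\bar H^{k-1}=0$ and, when $k\ge2$, $\alpha^2\cdot\bar H^{k-2}=0$. The relevant intersection numbers of $K_{\bar V}$, $\bar D_i$, $p\bar M$, and $\bar H$ are bounded integers. So there are only finitely many possibilities for $\cA$.

By Siu's inequality, $k(\bar H^k)\bar G-\bar H$ is pseudo-effective. Hence $\rho^*\bar H^{k-1}\cdot A\le C_2$ for a bounded number $C_2$. We claim that if $F\ge0$ on $\tilde V$ and $tA-F$ is pseudo-effective, then
\begin{equation}\label{eq:mult}
\mult_{P'}F\le C_2\,t\,a(P',\bar V,0)\quad\text{for every prime divisor $P'$ on }\tilde V.
\end{equation}
Indeed, for $t'>t$, choose $F'\ge F$ with $F'\sim_\Rr t'A$. Then $F'\le\rho^*\rho_*F'$ by the negativity lemma. The divisor $\rho_*F'$ has multiplicity at most $C_2t'$ at every point, so its lc threshold is at least $1/(C_2t')$. This gives \eqref{eq:mult}.

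For $k=0$, we put $\cA=\Rr^0$ and $C_2=1$.

\medskip\noindent\textbf{Step 4.} We choose the constants and the center $V$.

Put $\lambda:=h+\lceil2/\theta\rceil$ and $v_0:=1$. Suppose that $v_k$ has been chosen. For each $q$, let $\epsilon(q)$ satisfy Lemma \ref{lem:lattice} for all the spaces $\cA$ that Step 3 allows for $k$ and $v=v_k$. Choose integers $1=w_0<w_1<\dots<w_{\lambda+1}$ such that
$$\frac{2\lambda}{w_{l+1}}\le\frac{\epsilon(q_l)}2,\qquad\text{where }q_l:=p\,w_l!.$$
Choose $\eta_k>0$ such that
$$C_1\eta_k\le\frac1{w_{\lambda+1}},\qquad C_2(C_1+1)\eta_k<\epsilon(q_l)\quad\text{for all }l\le\lambda.$$
Then choose $v_{k+1}$ with $2(k+1)v_{k+1}^{-1/(k+1)}<\min_{j\le k}\eta_j/(2d)$. All these numbers depend only on $d$ and $p$.

We now cut down lc centers through $x$ by the method of Angehrn and Siu \cite[\S6]{Kol97}, starting with $W$ itself. If the current center has dimension $j$ and $A$-degree greater than $v_j$, then its dimension can be lowered at the cost of less than $2jv_j^{-1/j}A$, tie-breaking included. We end with a center $V\ni x$ of some dimension $k$ and a divisor $D$ as in Lemma \ref{lem:ext}, such that
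$$A^k\cdot V\le v_k,\qquad D\sim_\Qq\gamma A,\qquad0\le\gamma<\eta_k/2.$$
From now on, we use the constants belonging to this $k$, and we write $\eta:=\eta_k$.

\medskip\noindent\textbf{Step 5.} We select the integers $n$.

The \emph{denominator} of a component of $B$ is that of its coefficient. By the pigeonhole principle, some $l\le\lambda$ has the following two properties. No component of $\Gamma$ has denominator in $(w_l,w_{l+1}]$. The components of $\Sigma_{1,X}$ with denominator in $(w_l,w_{l+1}]$ have total weight at most $\theta/2$. Put $\epsilon:=\epsilon(q_l)$.

Call a component of $B$ with coefficient $\beta$ \emph{low} for $n$ if $\{(n+1)\beta\}<C_1\eta$. A component with denominator at most $w_l$ is never low when $q_l\mid n$. A component with denominator greater than $w_{l+1}$ is low for a proportion at most $2/w_{l+1}+o(1)$ of any long interval.

Discard those $n$ for which, among the components with denominator greater than $w_{l+1}$, either one in $\Gamma$ is low, or the low ones in $\Sigma_{1,X}$ have total weight greater than $\theta/2$. By Markov's inequality, we discard a proportion at most $2\lambda/w_{l+1}+o(1)\le\epsilon/2+o(1)$ of any long interval. Together with Lemma \ref{lem:lattice}, this gives a set of $n\in q_l\Zz_{>0}$, of lower Banach density at least $\epsilon/2$, for which $m:=n+1$ satisfies:
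\begin{itemize}
\item[(a)] $\{mB\}\ge\eta\,\Xi_\Lambda$ for some $\Lambda$ with $\omega(\Lambda)\le\theta$;
\item[(b)] $mb-b'\in\Zz^s$ for some $b'\in\cA$ with all $b_i'\le1-\epsilon$.
\end{itemize}

\medskip\noindent\textbf{Step 6.} We produce a section for each such $n$.

Put
$$L:=-mK_W-n\bM_W-\lf mB_W\rf,\qquad\Delta:=\{mB_W\}+\eta\,\pi^*(E_\Lambda-\Xi_\Lambda).$$
Then $L$ is Cartier and $L\equiv\{mB_W\}+\bM_W$. By \eqref{eq:Xi}, $L-\Delta\equiv\bM_W+\frac\eta2A$. So $L-\Delta-D$ is nef and big, and so is $\nu^*(L-\Delta)-E$. We may assume that $\nu^*\Delta+E$ has snc support.

Let $B_V'$ be the crepant pullback of $\sum b_i'\bar D_i$ to $\tilde V$, and put
$$Y:=\nu^*\{mB_W\}-B_V'.$$
By (b), $B_V'$ differs from $mB_V$ by an integral divisor. The same is true of $\nu^*\{mB_W\}$. Hence $Y$ is integral. Since $b'\in\cA$, we have $Y\equiv K_{\tilde V}+\nu^*L$.

By (b) again, the coefficient of $B_V'$ along any prime divisor $P'$ is at most $1-\epsilon\,a(P',\bar V,0)$. Apply \eqref{eq:mult} to $F:=\eta\,\nu^*\pi^*E_\Lambda+E$, with $t=(C_1+1)\eta$. It shows that all coefficients of
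$$\nu^*\Delta+E-Y\le B_V'+F$$
are less than $1$. Thus $Y-\lf\nu^*\Delta+E\rf$ is effective.

This divisor is numerically equivalent to $K_{\tilde V}+\nu^*L-\lf\nu^*\Delta+E\rf$. By Kawamata--Viehweg vanishing, $h^0=\chi$ for both divisors. So the second one also has a nonzero section.

Lemma \ref{lem:ext} now gives $|K_W+L-\lf\Delta\rf|\ne\emptyset$. By (a), $\pi_*\Delta\ge0$. Hence
$$\pi_*(K_W+L)=-n(K_X+\bM_X)-\lf mB\rf$$
has a nonzero section. We take for $\delta_0$ the least of the numbers $\epsilon(q_l)/2$, over all $k\le d$ and $l\le\lambda$.
\end{proof}

\section{Complementary indices of exceptional generalized pairs}\label{sec6}

\begin{defn}
For a sequence of g-pairs $\cX_i$, let $\Ind_\infty(\cX_i)$ be the set of integers that lie in $\Ind(\cX_i)$ for all but finitely many $i$.
\end{defn}

\begin{lem}\label{lem:robust}
Given $d,p,N$, there is $\tau>0$ with the following property. Let $(X,B+\bM)$ be a projective Calabi--Yau $(d,p)$-pair such that $(X,B^{(N)}+\bM)$ is exceptional. Then $(X,(1-\tau)B^{(N)}+\bM)$ is exceptional.
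\end{lem}

\begin{proof}
On $d$-dimensional varieties of Fano type, the $\Rr$-complementary thresholds with coefficients in a fixed finite set and with $p\bM$ b-Cartier satisfy the ACC \cite[Theorem 2.23]{CHHX25}. Apply this to the coefficients of denominator at most $N$, and choose $\tau$ so that no threshold lies in $[1-\tau,1)$.

Suppose that $(X,(1-\tau)B^{(N)}+\bM)$ has an $\Rr$-complement that is not klt. Let $Y$ be a dlt modification of it, and let $S\subset Y$ be an lc place. Let $\Theta$ be the strict transform of $B^{(N)}$ with the component $S$ removed. The threshold of $\Theta$ with respect to $(Y,S+\bM)$ is at least $1-\tau$, hence at least $1$.

Since $Y$ has finitely many birational contractions, a single one is a minimal model of $-(K_Y+S+t\Theta+\bM_Y)$ for a sequence $t\to1^-$. Nefness and log canonicity on that model pass to the limit. So $(Y,S+\Theta+\bM)$ is $\Rr$-complementary. This contradicts the exceptionality of $(X,B^{(N)}+\bM)$.
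\end{proof}

The next proposition uses Shokurov's device of replacing the components of $B$ by generators of the monoid of effective divisors; see \cite{Sho20} and \cite[\S5]{CHHX25}.

\begin{prop}\label{prop:exc}
Let $\cX_i=(X_i,B_i+\bM_i)$ be projective Calabi--Yau $(d,p)$-pairs such that $(X_i,B_i^{(N)}+\bM_i)$ is exceptional for a fixed $N$. After passing to a subsequence, there is a projective Calabi--Yau $(d,p)$-pair $(X,B+\bM)$ with the following property. The set
$$\mathcal E:=\big\{n\in p\Zz_{>0}\ \big|\ H^0\big(X,-n(K_X+\bM_X)-\lf(n+1)B\rf\big)\ne0\big\}$$
contains a Bohr set, and all its sufficiently large elements lie in $\Ind_\infty(\cX_i)$.
\end{prop}

\begin{proof}
By the proof of \cite[Proposition 5.5]{CHHX25}, we may assume that the $X_i$ are fibers of a single family of Fano type. By \cite[Theorem 1.2]{CHHX25}, after shrinking the base and making an \'etale base change, restriction identifies all the groups $\Cl(X_i)$ with one group $\mathsf C$. It also identifies the monoids of effective classes with one monoid $\mathsf E$, and the canonical classes with one class $K$. The monoid $\mathsf E$ is finitely generated \cite[Theorem 4.6]{CHHX25}.

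The classes of $p\bM_{i,X_i}$ and of $\Supp B_i^{(N)}$ lie between $0$ and a fixed multiple of $-K$, in the order given by the pointed cone spanned by $\mathsf E$. So we may assume that $p\bM_{i,X_i}$ has a constant class $pM$. We may also assume that the classes and coefficients of the components of $B_i^{(N)}$ are constant.

Extend the list of these components to distinct prime divisors $D_{i1},\dots,D_{is}$ whose classes $e_1,\dots,e_s$ are constant and generate $\mathsf E$. Replace every other component of $B_i$ by a linearly equivalent non-negative integral combination of the $D_{ij}$. This turns $B_i$ into
$$\sum_jt_{ij}D_{ij}\ge B_i^{(N)}.$$
By exceptionality, $t_{ij}<1$, so we may assume that $t_{ij}\to t_j$. Put $X:=X_1$, $\bM:=\bM_1$, and $B:=\sum t_jD_{1j}$. Then $B\ge B_1^{(N)}$ and $K_X+B+\bM_X\sim_\Rr0$. By exceptionality again, $(X,B+\bM)$ is klt.

Let $n\in\mathcal E$ and $m:=n+1$. For $i\gg0$ we have $\lf mt_{ij}\rf\le\lf mt_j\rf$. Since the floor function is superadditive, $\sum_j\lf mt_{ij}\rf e_j-\lf mB_i\rf\in\mathsf E$. Hence there is an effective divisor
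$$F_i\sim-n(K_{X_i}+\bM_{i,X_i})-\lf mB_i\rf.$$
If $n\ge N/\tau$, then $B_i^+:=(\lf mB_i\rf+F_i)/n\ge(1-\tau)B_i^{(N)}$. By Lemma \ref{lem:robust}, $(X_i,B_i^++\bM_i)$ is klt, so it is an $n$-complement.

Finally, let $q$ be the order of the torsion subgroup of $\mathsf C$. Let $n=qn'$, where $p\mid n'$ and each $n't_j$ is sufficiently close to an integer $k_j$. The class $n'(K+M)+\sum k_je_j$ is integral and close to $0$ in $\mathsf C\otimes\Rr$, so it is torsion. Also, $\lf(n+1)t_j\rf\le qk_j$ because $t_j<1$. Thus $n\in\mathcal E$. These $n$ include a Bohr set with frequencies $1/(pq)$ and $t_j/q$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bohr}}\label{sec7}

Both theorems rest on the following statement about sequences.

\begin{thm}\label{thm:seq}
Given $d$ and $p$, there is $\delta(d,p)>0$ with the following property. Every sequence of $(d,p)$-pairs has a subsequence $\cX_i$ such that $\Ind_\infty(\cX_i)\cap p\Zz$ contains a Bohr set and has lower Banach density at least $\delta(d,p)$.
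\end{thm}

\begin{proof}
We use induction on $d$, for all $p$ at once, starting with $\delta(0,p)=1/p$. Put $\delta'(q):=\min_{d'<d}\delta(d',q)$. We may assume that the $\cX_i$ are Calabi--Yau.

Suppose first that, for some $N$, case (1) of Proposition \ref{prop:dichotomy} holds for infinitely many $i$. Take $(X,B+\bM)$ and $\mathcal E$ from Proposition \ref{prop:exc}. If $B$ is big, then $\dens(\mathcal E)\ge\delta_0$ by Theorem \ref{thm:nonvan}. If $B$ is not big, then $\dens(\mathcal E)\ge\delta'(p')$, by Lemma \ref{lem:cbf}(1) and the induction hypothesis for a constant sequence. The large elements of a Bohr set contain a Bohr set, so we are done in this case.

Otherwise, we may assume that case (2) holds for $\cX_i$ and $N_i$, where $N_i\to\infty$. Let $\cY_i$ and $r_{ij}$ be the resulting data. After passing to a subsequence, the $\cY_i$ have the same dimension and the number of the $r_{ij}$ is constant. We may also assume that, for each $j$, the sequence $r_{ij}$ either tends to infinity or is a constant $r_j$.

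Put $\lambda:=h+h'$. Choose integers $1=w_0<\dots<w_{\lambda+1}$, depending only on $d$ and $p$, such that
$$\frac{\lambda}{w_{l+1}}\le\frac{\delta'(q_l)}2,\qquad\text{where }q_l:=p'w_l!.$$
For some $l\le\lambda$, no constant $r_j$ lies in $(w_l,w_{l+1}]$. Regard the $\cY_i$ as $(d',q_l)$-pairs. By induction, we may assume that $\mathcal I:=\Ind_\infty(\cY_i)\cap q_l\Zz$ contains a Bohr set and satisfies $\dens(\mathcal I)\ge\delta'(q_l)$.

If $n\in\mathcal I$ and $r_j\le w_l$, then $r_j\nmid n+1$. Hence $\Ind_\infty(\cX_i)$ contains all $n\in\mathcal I$ outside the progressions $n\equiv-1\pmod{r_j}$ with $r_j>w_{l+1}$. This set has lower Banach density at least $\delta'(q_l)/2$. It contains $\mathcal I\cap(\prod r_j)\Zz$, and hence a Bohr set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\delta:=\delta(d,p)/2$. Theorem \ref{thm:seq} for a constant sequence gives (1).

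If (2) fails, then there are $(d,p)$-pairs $\cX_i$ with $|\Ind(\cX_i)\cap J_k|<\delta|J_k|$ for all $k\le i$. Every subsequence then has $|\Ind_\infty(\cX_i)\cap J_k|<\delta|J_k|$ for all $k$. This contradicts Theorem \ref{thm:seq}.
\end{proof}

\begin{ex}\label{ex}
Let $\ell\ge2$ and $0<\epsilon<1/\ell$. Put $\epsilon_1=\dots=\epsilon_\ell=\epsilon$ and $\epsilon_0=1-\ell\epsilon$. For general hyperplanes $H_j$, the pair
$$\cX_{\ell,\epsilon}:=\Big(\Pp^{\ell-1},\ \sum_{j=0}^\ell(1-\epsilon_j)H_j\Big)$$
is klt and Calabi--Yau. Write $\langle y\rangle\in(0,1]$ for the representative of $y$ modulo $\Zz$.

An $n$-complement can exist only if $\sum_j\lf(n+1)(1-\epsilon_j)\rf\le n\ell$, that is, only if $\sum_j\langle(n+1)\epsilon_j\rangle\le1$. So every $n\in\Ind(\cX_{\ell,\epsilon})$ satisfies
\begin{equation}\label{eq:ex}
\langle(n+1)\epsilon\rangle<1/\ell,\quad\text{and hence}\quad\|n\epsilon\|<1/\ell.
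\end{equation}
For $\epsilon=1/q$ and $\ell=q-1$, the first inequality says that $q\mid n$. For $\ell=2$ and $\epsilon\to0$, it shows that the gaps of $\Ind$ are not uniformly bounded on $\Pp^1$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:bohr}]
Assume (2), and suppose that (1) fails for some $d$ and $p$. Then there are $(d,p)$-pairs $\cX_i$ with $\Ind(\cX_i)\cap\cS\cap[1,i]=\emptyset$. For every subsequence, $\Ind_\infty(\cX_i)$ is disjoint from $\cS$. But by Theorem \ref{thm:seq} it contains a Bohr set for some subsequence, a contradiction.

Conversely, suppose that no $n\in\cS$ has $\|n\alpha_j\|<\eta$ for all $1\le j\le r$. Choose $\ell\ge\max\{2,1/\eta\}$ and $q>\ell$. Write $\alpha_j=k_j/q+\beta_j$, with $k_j\in\Zz$ and $0<\beta_j\le1/q$. Consider the klt Calabi--Yau pair
$$\cX:=\cX_{q-1,1/q}\times\prod_{j=1}^r\cX_{\ell,\beta_j}$$
on a product of projective spaces. If $n\in\Ind(\cX)$, then the degree condition \eqref{eq:ex} holds on each factor. So $q\mid n$, and $\|n\alpha_j\|=\|n\beta_j\|<\eta$ for all $j$. Thus $\Ind(\cX)\cap\cS=\emptyset$, and (1) fails.

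For the last assertion, recall that a set of positive density contains two elements that differ by a nonzero square, and two that differ by a prime minus one \cite{Fur77,Sar78}. Apply this to Bohr sets of radius $\eta/2$. It shows that the squares and the shifted primes are sets of Bohr recurrence.
\end{proof}

\begin{thebibliography}{CHHX25}

\bibitem[Amb05]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935.

\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

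\bibitem[Chen23]{Chen23} G. Chen, \emph{Boundedness of $n$-complements for generalized pairs}, arXiv:2003.04237.

\bibitem[Chen26]{Chen26} G. Chen, \emph{A note on boundedness of complements for generalized pairs}, arXiv:2612.34983.

\bibitem[CHHX25]{CHHX25} G. Chen, J. Han, Y. He, and L. Xie, \emph{Boundedness of complements for generalized pairs}, arXiv:2501.03739.

\bibitem[Fur77]{Fur77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[HM06]{HM06} C. D. Hacon and J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006), 1--25.

\bibitem[HMX14]{HMX14} C. D. Hacon, J. McKernan, and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[HLS19]{HLS19} J. Han, J. Liu, and V. V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

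\bibitem[Has26]{Has26} K. Hashizume, \emph{On generalized canonical bundle formula and boundedness of complements in complex analytic setting}, arXiv:2603.17485.

\bibitem[Hen83]{Hen83} D. Hensley, \emph{Lattice vertex polytopes with interior lattice points}, Pacific J. Math. \textbf{105} (1983), 183--191.

\bibitem[Kaw98]{Kaw98} Y. Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. \textbf{120} (1998), 893--899.

\bibitem[Kol97]{Kol97} J. Koll\'ar, \emph{Singularities of pairs}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62} (1997), 221--287.

\bibitem[Kol07]{Kol07} J. Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 134--162.

\bibitem[Law91]{Law91} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied geometry and discrete mathematics, Amer. Math. Soc., 1991, 433--441.

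\bibitem[PS14]{PS14} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[S\'ar78]{Sar78} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers, I and III}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149 and 355--386.

\bibitem[Sho92]{Sho92} V. V. Shokurov, \emph{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Sho20]{Sho20} V. V. Shokurov, \emph{Existence and boundedness of $n$-complements}, arXiv:2012.06495.

\end{thebibliography}

\end{document}
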